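\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Xsep}{\mathfrak{X}^{\textup{sep}}}

\begin{document}

\title[Commuting conjugates and bounded cohomology]{Commuting conjugates and the vanishing of bounded cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Campagnolo, Fournier-Facio, Lodha and Moraschini that groups with commuting cyclic conjugates have vanishing bounded cohomology with separable dual coefficients. The proof averages a cocycle over random products of commuting elements, and needs only weak-$*$ compactness and the martingale convergence theorem. Cyclicity plays no role in it, so the conclusion holds for all groups with commuting conjugates, which answers a question of the same authors. The proof also bounds the vanishing modulus in degree $n$ by $n+1$.
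\end{abstract}
\maketitle

\section{Introduction}

Many vanishing theorems in bounded cohomology come from one of two sources. The first is amenability, which by a theorem of Johnson is equivalent to vanishing in positive degrees for all dual coefficients~\cite{Johnson}. The second is displacement, that is, the possibility of moving a subgroup to a copy that commutes with it. Displacement lies behind the theorem of Matsumoto and Morita on compactly supported homeomorphisms of $\R^n$~\cite{MM}, and behind Monod's theorem that lamplighter groups have vanishing bounded cohomology for all \emph{separable} dual coefficients~\cite{Monod}.

This paper concerns two algebraic forms of displacement. Throughout, ${}^t g$ stands for $tgt^{-1}$.

\begin{defi}[commuting conjugates \cite{Kotschick, FFL, CFFLM}]\label{def:cc}
A group $\Gamma$ has \emph{commuting conjugates} if each finitely generated $H \leq \Gamma$ satisfies $[H, {}^tH] = 1$ for some $t \in \Gamma$.

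It has \emph{commuting cyclic conjugates} if, for each such $H$, one can find $t \in \Gamma$ and $2 \leq m \leq \infty$ with $[H, {}^{t^p}H] = 1$ whenever $1 \leq p < m$, and with $t^m$ centralizing $H$ in case $m$ is finite.
\end{defi}

Taking $p = 1$ shows that the second property implies the first. The converse fails~\cite[Proposition 3.6]{companion}.

\begin{defi}[$\Xsep$-bounded acyclicity \cite{CFFLM}]
We call $\Gamma$ \emph{$\Xsep$-boundedly acyclic} if $H^n_b(\Gamma; E)$ is zero whenever $n \geq 1$ and $E$ is a separable dual Banach $\Gamma$-module.
\end{defi}

Campagnolo, Fournier-Facio, Lodha and Moraschini proved that commuting cyclic conjugates imply $\Xsep$-bounded acyclicity~\cite[Theorem 1.3]{CFFLM}. Their theorem covers the stable mapping class group, direct limit linear groups and many transformation groups. We give an elementary proof of it, which uses only the weaker hypothesis.

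\begin{thm}[Main Theorem]\label{intro:thm:main}
Every group with commuting conjugates is $\Xsep$-boundedly acyclic. In particular, so is every group with commuting cyclic conjugates.
\end{thm}

We also show that every $n$-cocycle $z$ has a primitive of norm at most $(n+1)\|z\|_\infty$ (Theorem~\ref{thm:main}). A bound depending only on $n$ is obtained in~\cite[Theorem 4.4]{CFFLM} by contradiction, without an explicit value.

For groups with commuting conjugates, Kotschick proved that stable commutator length vanishes~\cite{Kotschick}, and Fournier-Facio and Lodha proved that $H^2_b(\Gamma; \R) = 0$~\cite{FFL}. Whether such groups are $\Xsep$-boundedly acyclic, or at least boundedly acyclic for real coefficients, is asked in~\cite[Section 4]{companion}. To our knowledge both questions were open; Theorem~\ref{intro:thm:main} answers them positively.

\subsection{Coefficients and lamplighters}
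The same argument applies to reflexive and to semi-separable modules (Corollary~\ref{cor:coefficients}). It also gives a new proof of Monod's theorem on lamplighters (Corollary~\ref{cor:coamenable} and Example~\ref{ex:lamplighter}), which for us is a consequence and not an ingredient.

\subsection{Methods}
The proof in~\cite{CFFLM} builds an infinite tower of wreath products in order to place each finitely generated subgroup inside a quotient of a permutational wreath product. It treats that quotient by Gromov's Mapping Theorem and by Monod's method, which combines ergodicity of Bernoulli shifts with the Burger--Monod theory of amenable actions~\cite{BM}. It then shows that the vanishing is uniform, and passes to the limit. Bogliolo's extension of the wreath product step~\cite{Bogliolo} also relies on amenable actions, together with a spectral sequence.

We work directly with a cocycle $z$. Multiplying its arguments on the right by independent, identically distributed random elements, and taking the expectation, changes $z$ by the coboundary of a cochain of controlled norm. It is therefore enough to find such averages that are almost constant on a given finite set. To this end we evaluate $z$ on a long product of independent random factors, one from each of many commuting conjugates of that set. By martingale convergence, prescribing the value of one late factor hardly changes the expectation. But that factor commutes with all the others, so it can be moved to the front and conjugated back. It then becomes the argument of an averaged cocycle, which is thus almost constant.

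The idea of choosing independent random elements in commuting conjugates comes from Monod's Bernoulli space~\cite{Monod}. Here martingale convergence takes over the role of ergodicity, and this is why no group needs to permute the conjugates. The averaging is in the spirit of Gromov's diffusion of chains~\cite{Gromov}, and the compactness argument is modelled on those for directed unions in~\cite[Proposition 4.13]{FFLM} and~\cite[Section 2.4]{CFFLM}. Martingales along random products go back to Furstenberg~\cite{Furstenberg}; they were recently used, with asymptotic freeness in place of commutation, to average Hochschild cocycles of von Neumann algebras~\cite{OpenAI}.

\subsection*{Plan of the paper}
Section~\ref{sec:prelim} fixes notation and proves two standard lemmas. Section~\ref{sec:averaging} introduces averages of cocycles, and Section~\ref{sec:main} proves Theorem~\ref{intro:thm:main}. The two further consequences are derived in Section~\ref{sec:applications}.

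\section{Preliminaries}\label{sec:prelim}

\subsection{Bounded cohomology with dual coefficients}

Groups are discrete and of arbitrary cardinality. A \emph{Banach $\Gamma$-module} is a real Banach space on which $\Gamma$ acts by linear isometries. It is \emph{dual} if it is the dual $E = V^*$ of a Banach $\Gamma$-module $V$, with the contragredient action. In that case $\Gamma$ acts by weak-$*$ continuous maps, and closed balls are weak-$*$ compact by the Banach--Alaoglu Theorem. Separability always refers to the norm.

We regard $\Gamma^{n+1}$ as a group that contains $\Gamma$ diagonally. Let $C^n_b(\Gamma; E)^\Gamma$ be the space of bounded maps $f \colon \Gamma^{n+1} \to E$ such that $f(\gamma a) = \gamma f(a)$ for all $\gamma \in \Gamma$ and $a \in \Gamma^{n+1}$. With the differential
\[
\delta f(g_0, \ldots, g_{n+1}) = \sum_{i=0}^{n+1} (-1)^i f(g_0, \ldots, \widehat{g_i}, \ldots, g_{n+1}),
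\]
these spaces form a complex. Its cocycles are denoted by $Z^n_b(\Gamma; E)$, and its cohomology is $H^n_b(\Gamma; E)$.

\begin{rem}[constant cocycles]\label{rem:constant}
Let $n \geq 1$, and let $z \in Z^n_b(\Gamma; E)$ be constant with value $v$, so that $v$ is fixed by $\Gamma$. Then $z = \delta c$, where $c$ is the constant $(n-1)$-cochain with value $v$. This is immediate if $n$ is even. If $n$ is odd, the equation $\delta z = 0$ forces $v = 0$.
\end{rem}

\subsection{Martingales in separable duals}

Let $\F_0 \subset \F_1 \subset \cdots$ be finite $\sigma$-algebras on a probability space, and let $\F_\infty$ be the $\sigma$-algebra that they generate. A \emph{bounded martingale} in a Banach space is a uniformly bounded sequence of $\F_k$-measurable random vectors $M_k$ with $\Ex[M_k \mid \F_{k-1}] = M_{k-1}$. These conditional expectations are finite convex combinations.

We take for granted the scalar martingale convergence theorem \cite[Chapters 11 and 14]{Williams}: a bounded real martingale $(m_k)$ converges almost surely to some $m$ with $m_k = \Ex[m \mid \F_k]$, and $\Ex[f \mid \F_k] \to f$ almost surely for every bounded $\F_\infty$-measurable real function $f$. The following consequence is classical~\cite{Chatterji, DU}. It is the only place where separability enters.

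\begin{lemma}[martingale convergence]\label{lem:martingale}
A bounded martingale $(M_k)$ in a separable dual Banach space $E = V^*$ converges in norm almost surely. In particular, $\Ex \|M_k - M_{k-1}\| \to 0$.
\end{lemma}

\begin{proof}
Since $E$ is separable, the unit ball of $V$ contains a dense sequence $(v_i)$. Almost surely all the scalar martingales $\langle M_k, v_i \rangle$ converge, so that $M_k$ has a weak-$*$ limit $M$, and $\langle M_k, v_i \rangle = \Ex[\langle M, v_i \rangle \mid \F_k]$. For $e \in E$, the function $\|M - e\| = \sup_i \langle M - e, v_i \rangle$ is bounded and $\F_\infty$-measurable. Hence, almost surely,
\[
\|M_k - e\| = \sup_i \Ex\big[\langle M - e, v_i \rangle \bigm| \F_k\big] \leq \Ex\big[\|M - e\| \bigm| \F_k\big] \longrightarrow \|M - e\|.
\]
So almost surely $\limsup_k \|M_k - M\| \leq 2\|M - e\|$ for all $e$ in a countable dense subset of $E$, and therefore $\|M_k - M\| \to 0$. The last claim follows by dominated convergence.
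\end{proof}

\subsection{Commuting conjugates}

A \emph{displacing sequence} for a subset $F \subset \Gamma$ is a sequence $(t_k)_{k \geq 1}$ in $\Gamma$ such that ${}^{t_j}F$ and ${}^{t_k}F$ commute elementwise whenever $j \neq k$. The next observation is standard (compare~\cite{Kotschick}).

\begin{lemma}[displacing sequences]\label{lem:sequence}
In a group with commuting conjugates, every finite subset $F$ has a displacing sequence.
\end{lemma}

\begin{proof}
Put $t_1 = 1$. Given $t_1, \ldots, t_k$, let $H$ be generated by ${}^{t_1}F \cup \cdots \cup {}^{t_k}F$, and choose $t_{k+1}$ with $[H, {}^{t_{k+1}}H] = 1$. Since $F \subset H$, the set ${}^{t_{k+1}}F$ commutes with the previous ones.
\end{proof}

\section{Averaging cocycles}\label{sec:averaging}

In this section $\Gamma$ is any group, $E$ is any dual Banach $\Gamma$-module, $n \geq 1$ and $z \in Z^n_b(\Gamma; E)$. Define
\[
K(z) \coloneqq \big\{ z + \delta b \bigm| b \in C^{n-1}_b(\Gamma; E)^\Gamma,\ \|b\|_\infty \leq n\|z\|_\infty,\ \|z + \delta b\|_\infty \leq \|z\|_\infty \big\}.
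\]
This set is compact for the topology of pointwise weak-$*$ convergence. Indeed, $\delta$ is continuous for that topology, and the admissible cochains $b$ form a closed subset of a product of weak-$*$ compact balls.

For a finitely supported probability measure $\mu$ on $\Gamma$, the \emph{$\mu$-average} of $z$ is
\[
z_\mu(g_0, \ldots, g_n) \coloneqq \sum_{y_0, \ldots, y_n \in \Gamma} \mu(y_0) \cdots \mu(y_n)\, z(g_0y_0, \ldots, g_ny_n).
\]

\begin{lemma}[averages are uniformly cohomologous]\label{lem:average}
Every average $z_\mu$ belongs to $K(z)$.
\end{lemma}

\begin{proof}
This is the usual prism homotopy. Extend $z$ to tuples of finitely supported probability measures by integrating in each variable, identifying group elements with Dirac masses. The extension is still equivariant and bounded by $\|z\|_\infty$, and it still satisfies $\delta z = 0$. Writing $g' \coloneqq g\mu$ for the left translate of $\mu$, we have $z_\mu(g_0, \ldots, g_n) = z(g_0', \ldots, g_n')$. The cochain
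\[
b(g_0, \ldots, g_{n-1}) \coloneqq \sum_{j=0}^{n-1} (-1)^j z(g_0, \ldots, g_j, g_j', \ldots, g_{n-1}')
\]
is equivariant, and $\|b\|_\infty \leq n\|z\|_\infty$. Now expand the identity
\[
0 = \sum_{j=0}^{n} (-1)^j\, \delta z(g_0, \ldots, g_j, g_j', \ldots, g_n').
\]
The terms that omit $g_j$ or $g_j'$ telescope to $(z_\mu - z)(g_0, \ldots, g_n)$. The others omit $g_i$ with $i < j$, with sign $(-1)^{i+j}$, or $g_i'$ with $i > j$, with sign $(-1)^{i+j+1}$. These are exactly the terms of $-\delta b(g_0, \ldots, g_n)$. Thus $z_\mu = z + \delta b$.
\end{proof}

\section{Commuting conjugates and bounded acyclicity}\label{sec:main}

\subsection{Vanishing with an explicit modulus}

We prove Theorem~\ref{intro:thm:main} in the following quantitative form.

\begin{thm}[commuting conjugates $\Rightarrow$ $\Xsep$-boundedly acyclic]\label{thm:main}
Let $\Gamma$ have commuting conjugates, let $E$ be a separable dual Banach $\Gamma$-module and let $n \geq 1$. Then every $z \in Z^n_b(\Gamma; E)$ is the coboundary of an element of $C^{n-1}_b(\Gamma; E)^\Gamma$ of norm at most $(n+1)\|z\|_\infty$.
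\end{thm}

The theorem follows from a local statement, proved in Subsection~\ref{subsec:proof}.

\begin{prop}[almost constant representatives]\label{prop:local}
Let $\Gamma$ be a group, $E$ a separable dual Banach $\Gamma$-module, $n \geq 1$ and $z \in Z^n_b(\Gamma; E)$. If a non-empty finite set $F \subset \Gamma$ has a displacing sequence, then for every $\varepsilon > 0$ the set
\[
K_{F, \varepsilon} \coloneqq \big\{ w \in K(z) \bigm| \|w(a) - w(a')\| \leq \varepsilon \text{ for all } a, a' \in F^{n+1} \big\}
\]
is non-empty.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sets $K_{F, \varepsilon}$ are closed in the compact set $K(z)$, and they shrink as $F$ grows and $\varepsilon$ decreases. By Lemma~\ref{lem:sequence} and Proposition~\ref{prop:local}, none of them is empty. So they have a common element $z + \delta b$, which is a constant cocycle of norm at most $\|z\|_\infty$, with $\|b\|_\infty \leq n\|z\|_\infty$. Remark~\ref{rem:constant} gives $z + \delta b = \delta c$ with $\|c\|_\infty \leq \|z\|_\infty$, and $c - b$ is the required primitive.
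\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}\label{subsec:proof}

Let $(t_k)$ be a displacing sequence for $F$. Let $X_1, X_2, \ldots$ be independent random elements, uniformly distributed in $A \coloneqq F^{n+1}$, and set
\[
Y_k \coloneqq t_k X_k t_k^{-1} \in \Gamma^{n+1}.
\]
Fix a non-principal ultrafilter $\omega$ on $\N$. Every bounded sequence in $E$ has a weak-$*$ limit along $\omega$, and this limit is linear and commutes with the action of $\Gamma$. All expectations below are finite sums.

\medskip
\noindent\emph{Step 1: a martingale.} For $k \geq 0$ and $g \in \Gamma^{n+1}$, put
\[
u_k(g) \coloneqq \lim_{N \to \omega} \Ex\, z(g\, Y_{k+1} \cdots Y_N), \qquad M_k \coloneqq u_k(Y_1 \cdots Y_k).
\]
By independence, $u_{k-1}(g) = \Ex\, u_k(gY_k)$. Hence $(M_k)$ is a martingale for the filtration $\F_k = \sigma(X_1, \ldots, X_k)$. It is bounded by $\|z\|_\infty$, and $M_0 = u_0(1)$ is a fixed vector.

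\medskip
\noindent\emph{Step 2: a sequence of cocycles.} For $1 \leq k \leq N$, the $n+1$ coordinates of the random element $t_k^{-1} Y_1 \cdots Y_{k-1} Y_{k+1} \cdots Y_N$ are independent and identically distributed. So the map
\[
z_{k, N}(a) \coloneqq \Ex\, z(a\, t_k^{-1}\, Y_1 \cdots Y_{k-1} Y_{k+1} \cdots Y_N), \qquad a \in \Gamma^{n+1},
\]
is an average of $z$, and it lies in $K(z)$ by Lemma~\ref{lem:average}. By compactness, so does its pointwise limit $z_k \coloneqq \lim_{N \to \omega} z_{k, N}$.

\medskip
\noindent\emph{Step 3: comparison.} Let $a \in A$. Since $z$ is equivariant and ${}^{t_k}a$ commutes with $Y_1, \ldots, Y_{k-1}$, we have
\[
t_k\, z_{k, N}(a) = \Ex\, z(Y_1 \cdots Y_{k-1} \cdot {}^{t_k}a \cdot Y_{k+1} \cdots Y_N).
\]
Letting $N \to \omega$ gives
\[
t_k\, z_k(a) = \Ex\, u_k(Y_1 \cdots Y_{k-1} \cdot {}^{t_k}a) = \Ex[M_k \mid X_k = a].
\]
On the other hand $M_{k-1}$ is independent of $X_k$, so $\Ex[M_{k-1} \mid X_k = a] = \Ex M_{k-1} = M_0$. Subtracting, we obtain
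\begin{equation}\label{eq:key}
t_k\, z_k(a) - M_0 = \Ex[M_k - M_{k-1} \mid X_k = a].
\end{equation}
The event $X_k = a$ has probability $1/|A|$, and $t_k$ acts isometrically. Therefore, for all $a, a' \in A$,
\[
\|z_k(a) - z_k(a')\| \leq 2\,|A| \cdot \Ex\|M_k - M_{k-1}\|.
\]
The right-hand side tends to $0$ by Lemma~\ref{lem:martingale}, so $z_k \in K_{F, \varepsilon}$ for large $k$. \qed

\section{Applications}\label{sec:applications}

The proof of the main theorem is complete. We end with two variations on it, each of which quotes one further known result.

\subsection{More coefficients}

Chatterji's theorem states that bounded martingales converge almost surely in every Banach space with the Radon--Nikod\'ym property~\cite{Chatterji}. Separable duals and reflexive spaces have this property~\cite[Chapter III]{DU}.

\begin{cor}[Radon--Nikod\'ym coefficients]\label{cor:coefficients}
Let $\Gamma$ have commuting conjugates, and let $\iota \colon E \to U$ be an injective, bounded, weak-$*$ continuous, equivariant linear map between dual Banach $\Gamma$-modules. If $U$ has the Radon--Nikod\'ym property, then the conclusion of Theorem~\ref{thm:main} holds for $E$.
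\end{cor}

\begin{proof}
Define $K_{F, \varepsilon}$ by the inequalities $\|\iota w(a) - \iota w(a')\| \leq \varepsilon$, which are again closed conditions. The derivation of~\eqref{eq:key} uses only that $E$ is dual. Applying $\iota$ to~\eqref{eq:key}, and Chatterji's theorem to $(\iota M_k)$, shows that each $K_{F, \varepsilon}$ is non-empty. A common element of these sets is constant because $\iota$ is injective, and we finish as in the proof of Theorem~\ref{thm:main}.
\end{proof}

This includes all reflexive modules, separable or not, and the semi-separable modules of Monod~\cite{Monod:semi}. Earlier vanishing results for semi-separable coefficients are in~\cite{Bogliolo}.

\subsection{Lamplighters}

A subgroup $\Lambda \leq \Gamma$ is \emph{co-amenable} if $\Gamma/\Lambda$ carries a $\Gamma$-invariant mean. In that case the restriction $H^n_b(\Gamma; E) \to H^n_b(\Lambda; E)$ is injective for every dual module $E$~\cite[Proposition 3]{MP}.

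\begin{cor}[co-amenable subgroups]\label{cor:coamenable}
Let $\Lambda \leq \Gamma$ be co-amenable, and suppose that every finite subset of $\Lambda$ has a displacing sequence in $\Gamma$. Then $\Gamma$ is $\Xsep$-boundedly acyclic.
\end{cor}

\begin{proof}
Let $z \in Z^n_b(\Gamma; E)$, with $E$ a separable dual module and $n \geq 1$. By Proposition~\ref{prop:local} and compactness, the sets $K_{F, \varepsilon}$ with $F \subset \Lambda$ have a common element. It is cohomologous to $z$ and constant on $\Lambda^{n+1}$. By Remark~\ref{rem:constant} the class of $z$ restricts to zero on $\Lambda$, so it is zero.
\end{proof}

\begin{example}[lamplighters]\label{ex:lamplighter}
Let $G$ be any group. The base $\bigoplus_\Z G$ is co-amenable in $G \wr \Z$, being normal with amenable quotient. A finite subset of the base is supported on $L$ consecutive coordinates for some $L \geq 1$, and the shifts by $L, 2L, 3L, \ldots$ form a displacing sequence for it. So $G \wr \Z$ is $\Xsep$-boundedly acyclic, which is~\cite[Theorem 3]{Monod}.
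\end{example}

\end{document}
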